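\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\nt}{{n_{\mathrm t}}}
\newcommand{\Ka}{K_{\mathrm a}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\T}{{\mathsf T}}

\title{Caching and Multiplexing Gains in Multi-Antenna Fading Channels Add over Short Blocks and Multiply over Long Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the capacity of content delivery from an $\nt$-antenna base station to $K$ cache-aided users over a Rayleigh block-fading channel. Each user stores a fraction $m$ of the library and knows its own channel, while the base station knows all channels. Let $t=Km$, and set the local caching gain aside. First, for fixed power and block length, no scheme, linear or not, exceeds the order $t+\nt+\ln K$. Hence the delivery rate can scale linearly with $K$ only if it already does so with coded multicasting alone or with spatial multiplexing alone. Second, in fast fading with uncoded placement and $\nt\ge5$, we determine the degrees of freedom exactly. They are attained by memory sharing between these two schemes and fall short of the usual benchmark $\nt+t$. Third, over long blocks the two gains multiply at finite power. For $\nt\le K$, the capacity is then within an absolute constant factor of $\min\{K,\nt(t+1)\}\ln(1+P)$ at every power $P\ge m^{-2}$, however large $K$ is.
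\end{abstract}

\section{Introduction}
A base station has two ways of serving many users at once. With $\nt$ antennas and channel state information at the transmitter (CSIT), it can send up to $\nt$ separate streams. If each of $K$ users caches a fraction $m$ of the library, it can send one coded stream that is useful to $t+1$ of them, where $t=Km$~\cite{MAN}.

Ngo, Yang and Kobayashi~\cite{NYK} asked which of these mechanisms makes the delivery rate grow linearly with $K$ over a fading channel, and whether it pays to use both. They analyzed multicasting, zero forcing, and a superposition of the two. The rates of particular schemes cannot settle either question, since a better combination might exist. What is needed is an answer to the following: \emph{at finite power, and over all possible schemes, do the two gains add or multiply?}

We study this question in Rayleigh block fading with $T$ symbols per block. The base station knows all channels perfectly. Each user knows its own channel, and anything else it needs must be sent on the downlink. The answer turns out to depend on $T$. Our findings are as follows.
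\begin{enumerate}
\item For fixed $T$ and power $P$, the gains at most add (Theorem~\ref{th:short}). The system is scalable if and only if $m+\nt/K$ stays bounded away from zero. When $\nt\to\infty$ and $\nt+\ln K=o(t)$, multicasting without CSIT is asymptotically optimal under uncoded placement, including the leading constant.
\item For $T=1$, $\nt\ge5$ and uncoded placement, we find the exact degrees of freedom (DoF) over all delivery schemes (Theorem~\ref{th:dof}). Nothing beats splitting the files between pure zero forcing and pure coded multicasting.
\item For large $T$, the gains multiply (Theorem~\ref{th:long}). We determine the capacity within an absolute constant factor above a power threshold that does not grow with $K$.
\end{enumerate}
The long-block capacity below that threshold, and the capacity at intermediate block lengths, are bounded here but not determined.

The standard benchmark for this network is $\nt+t$ DoF~\cite{SMK,SCK,NMA}. It is optimal among one-shot linear schemes with uncoded placement~\cite{LBE}, and it is also the DoF of the low-subpacketization design of~\cite{LE}. These schemes must tell the users the products of their channels with the precoders, a cost emphasized in~\cite{LBE}. Hachem, Niesen and Diggavi~\cite{HND} showed by asymptotic interference alignment that, with global channel knowledge, the DoF have the larger order $\min\{K,\nt(t+1)\}$. Their result concerns the limit $P\to\infty$ in a fixed network. In~\cite{HND2} they study low power and leave the transition between the two regimes open. Partial CSIT at high power is treated in~\cite{PJC}. To our knowledge, no earlier converse limits unrestricted schemes to an additive gain under perfect CSIT when $\nt\ll K$, and no earlier scheme attains the product $\nt(t+1)$ at a power independent of $K$.

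Both of our converses rest on one observation. An input with $\nt$ dimensions cannot carry much information about the channels of many more than $\nt$ users. Most users therefore do no better than a single fictitious user whose channel is independent of the input. At finite power we prove this with Borell's inequality~\cite{Borell}, whose use in converses is due to Liu, van Handel and Verd\'u~\cite{LHV}. At high power we use entropy versions of classical projection estimates~\cite{Mattila}, which are related to the aligned image sets of~\cite{DJ}. The long-block scheme adapts ergodic interference alignment~\cite{NGJV} to multicast groups.

Section~\ref{sec:model} describes the model and Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:short}, \ref{sec:dof} and~\ref{sec:long} treat short blocks, fast fading at high power, and long blocks. Section~\ref{sec:concl} concludes. The more technical proofs are in the appendix.

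\emph{Notations:} Information is measured in nats. We write $H$, $I$ and $D$ for entropy, mutual information and divergence. The norm $\|\cdot\|$ is Euclidean or Frobenius, and $\|\cdot\|_{\rm op}$ is the operator norm. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Unless stated otherwise, asymptotic notation refers to $K\to\infty$.

\section{System model}\label{sec:model}
\subsection{Content delivery model}
The library $W=(W_1,\dots,W_N)$ consists of $N\ge K$ independent, uniformly distributed files of $F$ nats each. User $k$ stores an arbitrary function $C_k$ of $W$, of size at most $mNF$, where $0\le m<1$. We set $t:=Km$. The placement is \emph{uncoded} if each cache is a fixed subset of the library bits. After the placement, user $k$ requests file $d_k$. The demand vector $d$ is known to all nodes.

\subsection{Delivery channel model}
Delivery takes $L$ blocks of $T$ symbols, that is, $n=LT$ channel uses. In block $l$ the base station sends $X_l\in\mathbb{C}^{\nt\times T}$, and user $k$ receives
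\begin{equation}
Y_{k,l}=X_l^\T\hv_{k,l}+Z_{k,l}\in\mathbb{C}^T .
\end{equation}
All entries of the channels $\hv_{k,l}$ and noises $Z_{k,l}$ are i.i.d.\ $\CN(0,1)$. As in~\cite{NYK}, the power is constrained in each block: $\|X_l\|^2\le PT$. Dropping the index $l$ denotes the whole sequence, and $\Hm=(\hv_1,\dots,\hv_K)$.

The input $X$ is an arbitrary function of $(W,d,\Hm)$, so CSIT is perfect and noncausal. User $k$ decodes from $(Y_k,\hv_k,C_k)$. The long quasi-static blocks of~\cite{NYK} correspond to large $T$.

\subsection{Equivalent content delivery rate and scalability}
\begin{definition}
The \emph{content delivery capacity} $\Rc$ is the supremum of $\lim KF/n$ over sequences of schemes with $L\to\infty$ whose error probability vanishes for every demand vector. The \emph{net capacity} is $\Sc:=(1-m)\Rc$. Under uncoded placement we write $\Rc_{\rm u}$ and $\Sc_{\rm u}$.
\end{definition}
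Thus $\Rc$ counts cached bits as delivered, as in~\cite{NYK}, and $\Sc$ removes this local gain. A sequence of systems is \emph{scalable} if $\liminf\Rc/K>0$. Along any reliable sequence of schemes, Fano's inequality gives
\begin{equation}
\epsilon_k:=H(W_{d_k}\mid Y_k,\hv_k,C_k)=o(n)\quad\text{as }L\to\infty .
\end{equation}

\section{Mathematical preliminaries}\label{sec:prelim}
Lemmas~\ref{lem:DV} and~\ref{lem:rm} are standard. The others are proved in Appendix~\ref{app:prelim}.

\begin{lemma}[Donsker--Varadhan]\label{lem:DV}
For probability measures $\mu$ and $\nu$, we have $\int f\,d\mu\le D(\mu\|\nu)+\ln\int e^f d\nu$.
\end{lemma}

\begin{lemma}[Reverse hypercontractivity]\label{lem:borell}
Let $\theta\Sigma\preceq\Xi\preceq\Sigma$ with $0<\theta<1$. Let $V\sim\CN(0,\Sigma-\Xi)$ and $V'\sim\CN(0,\Xi)$ be independent. For every measurable $f$ with values in $[0,1]$,
\[
\ln\E\bigl[f(V+V')^\theta\bigr]\le\theta\,\E\ln\E\bigl[f(V+V')\mid V\bigr].
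\]
\end{lemma}

\begin{lemma}[Gaussian matrices \cite{Ver,TV}]\label{lem:rm}
Let $A$ be a $p\times q$ matrix with i.i.d.\ $\CN(0,1)$ entries.
\begin{enumerate}
\item $\E\|A\|_{\rm op}^2\le C(p+q)$.
\item If $p=\lceil q/2\rceil$, then $AA^{\mathsf H}\succeq cq\,I$ with probability at least $1/2$.
\item If $p\le q$, write $A=BQ^{\mathsf H}$ by Gram--Schmidt, where $Q$ has orthonormal columns and $B$ is lower triangular with positive diagonal. Then $Q$ and the entries of $B$ are independent, the entries below the diagonal are $\CN(0,1)$, and $B_{gg}^2\sim{\rm Gamma}(q-g+1,1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Coded multicasting \cite{MAN}]\label{lem:man}
Let $\sigma:=\lfloor t\rfloor+1$. If the channel can deliver a separate message to every set of $\sigma$ users, at equal rates that sum to $R$, then $\Sc_{\rm u}\ge\sigma R$.
\end{lemma}

We shall also use a consequence of the entropy power inequality. If $S$ is uniform on the disc $|s|^2\le p$ and $Z\sim\CN(0,\nu)$ is independent of $S$, then
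\begin{equation}\label{eq:epi}
I(S;aS+Z)\ge\ln\bigl(1+|a|^2p/(e\nu)\bigr).
\end{equation}

The last lemma adapts the shared-link converses of~\cite{YMA,WTP} to a common observation that leaves some uncertainty at each user. For real $\Lambda\ge1$, let $\tau_\Lambda$ be the lower convex envelope of the points
\[
\Bigl(i,\ \frac{K-i}{\max\{\Lambda,i+1\}}\Bigr),\qquad i=0,\dots,K .
\]
Since $\max\{\Lambda,i+1\}\le\Lambda+i$, convexity gives
\begin{equation}\label{eq:tau}
\tau_\Lambda(t)\ge(K-t)/(\Lambda+t).
\end{equation}

\begin{lemma}\label{lem:cache}
Let $d$ be uniform over the vectors of $K$ distinct files. Below, $\E$ averages over the choices of demands and users.
\begin{enumerate}
\item There is an integer $s\le K$ with $K/s\le8(t+1)$ and the following property. Let $\mathcal K$ be a uniformly random set of $s$ users, and let $V$ be any random variable, whose definition may depend on $d$ and $\mathcal K$. Then
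\[
\frac{s(1-m)F}{2}\le\E\Bigl[I(W;V)+\sum_{k\in\mathcal K}H(W_{d_k}|V,C_k)\Bigr].
\]
\item Suppose that the definition of $V$ depends only on $d$. Put $a=\E\,I(W;V)$ and $b=\E\sum_{k=1}^KH(W_{d_k}|V,C_k)$. Then
\begin{equation}\label{eq:wired}
(1-m)KF\le16(t+1)\,a+2b .
\end{equation}
Under uncoded placement, for every $\Lambda\ge1$,
\begin{equation}\label{eq:wiredu}
F\,\tau_\Lambda(t)\le a+b/\Lambda .
\end{equation}
\end{enumerate}
\end{lemma}

\section{Scalable content delivery over short blocks}\label{sec:short}
\begin{theorem}\label{th:short}
\begin{enumerate}
\item For all parameter values,
\begin{multline*}
\Sc\le32(t+1)\ln(1+P)\\+24P(1+PT)(7\nt+2\ln K).
\end{multline*}
If $\nt\le K$, then $\Sc\ge c\,(t+\nt)\min\{P,1\}$.
\item For fixed $P$ and $T$, the system is scalable if and only if $\liminf\,(m+\nt/K)>0$.
\item For fixed $P$ and $T$, if $\nt+\ln K=o(t)$, then
\[
\Sc_{\rm u}\le(1+o(1))\,t\ln(1+P).
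\]
If also $\nt\to\infty$, multicasting without CSIT attains this bound.
\end{enumerate}
\end{theorem}

Some comments come before the proof. For bounded $P$ and $T$, part~1 gives $\Sc=\Theta(P(t+\nt))$ whenever $\nt\le K$ and $t+\nt\ge\ln K$. The lower bound uses only the better of multicasting and zero forcing, so combining them gains at most a constant factor. Part~2 says that a vanishing cache fraction and a sublinear array can never make up for each other. The upper bounds also cover any weaker form of CSIT.

The converse reduces the wireless network to one common link of rate about $\ln(1+P)$, supplemented by private links of total rate $O(\nt+\ln K)$.

\begin{proposition}\label{prop:red}
For every scheme, every $d$ and every $\eta\in(0,\frac12]$, there is a random variable $V$ such that
\begin{equation}\label{eq:common}
I(W;V)\le n(1+3\eta)\ln(1+P)
\end{equation}
and
\begin{multline}\label{eq:private}
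\sum_{k}H(W_{d_k}|V,C_k)\\\le\frac{4n}{\eta}P(1+PT)(7\nt+2\ln K)+\sum_k\epsilon_k .
\end{multline}
\end{proposition}

\subsection{Proof of the reduction}
For a deterministic input sequence $x$, let $Q_x$ be the law of $(\hv_k,Y_k)$ when $x$ is sent regardless of the channel. This is a centered Gaussian law, and it does not depend on $k$.

\emph{Step 1: the input adapts to few users.} We construct $X'$ such that $(W,X')$ has the law of $(W,X)$ and
\begin{equation}\label{eq:budget}
\sum_kD_k\le nP(7\nt+2\ln K),
\end{equation}
where $D_k:=\E\,D(P_{\hv_k,Y_k|W,X'}\,\|\,Q_{X'})$.

Put $\lambda=3\nt+2\ln K$. Let $\hat X$ be $X$ plus independent noise with i.i.d.\ $\CN(0,1/\lambda)$ entries. Draw $X'$ from the conditional law of $X$ given $(W,\hat X)$, independently of everything else given this pair. Then $(W,X',\hat X)$ has the law of $(W,X,\hat X)$.

Only the law of each triple $(W,\hv_k,Y_k)$ matters, so we may generate the outputs as follows. If $\|\hv_{k,l}\|^2\le\lambda$, let $Y_{k,l}$ be $\hat X_l^\T\hv_{k,l}$ plus independent white Gaussian noise of variance $1-\|\hv_{k,l}\|^2/\lambda$. Otherwise let $Y_{k,l}$ be $X_l^\T\hv_{k,l}$ plus independent noise of variance one. In both cases the total noise is $\CN(0,I)$ given $(W,\Hm)$, as required.

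Now form a reference law with the same $(W,X',\hat X)$. In it, $\hv_k$ is independent of these variables, and $Y_k$ is generated by the same rule with $X'$ in place of $X$. Since $\hat X-X'$ is Gaussian noise independent of $(W,X')$, the reference law of $(\hv_k,Y_k)$ given $(W,X')$ is exactly $Q_{X'}$. Data processing, the chain rule and convexity of divergence give
\begin{multline*}
D_k\le I(\hv_k;W,\hat X)\\+\sum_l\E\bigl[\|(X_l-X'_l)^\T\hv_{k,l}\|^2\,;\ \|\hv_{k,l}\|^2>\lambda\bigr].
\end{multline*}
The $\hv_k$ are independent of each other and of $W$. Hence the first terms sum to at most
\[
I(\Hm;\hat X|W)\le I(X;\hat X)\le n\nt\ln(1+\lambda P/\nt)\le n\lambda P .
\]
For the second terms, we have $\|X_l-X_l'\|^2\le4PT$ and, for a single channel vector $\hv$,
\[
\E[\|\hv\|^2;\|\hv\|^2>\lambda]\le e^{-\lambda/2}\,\nt2^{\nt+1}\le\nt/K .
\]
So they sum to at most $4nP\nt$, which proves~\eqref{eq:budget}.

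\emph{Step 2: one observation replaces all users.} In a block with input $x$, the covariance $\Sigma_x$ of $(\hv,Y)$ under $Q_x$ has the quadratic form $\|u+xv\|^2+\|v\|^2$. Let $\Xi$ have the form $\alpha\|u\|^2+\beta\|v\|^2$, and set
\[
\alpha=\frac{\eta}{2(1+PT)},\qquad\beta=\frac\eta2,\qquad\theta=\frac\alpha2 .
\]
We have
\[
\alpha\|u\|^2\le\|u+xv\|^2+\frac{\alpha}{1-\alpha}\|xv\|^2
\]
and $\alpha PT/(1-\alpha)\le\eta/2$. Therefore $\Xi\preceq\Sigma_x$. The form of $\Sigma_x$ is at most $2\|u\|^2+(2PT+1)\|v\|^2$, so $\theta\Sigma_x\preceq\Xi$. The matrix $\Xi$ does not depend on $x$.

Given $(W,X')$, let $V$ have independent blocks $V_l\sim\CN(0,\Sigma_{X'_l}-\Xi)$. Let $V'$ be independent, with i.i.d.\ blocks $\CN(0,\Xi)$. Denote by $f_k(w\,|\,\hv_k,Y_k,C_k)$ the posterior law of $W_{d_k}$ at user $k$, and put
\[
q_k(w\,|\,v,C_k)=\E_{V'}f_k(w\,|\,v+V',C_k).
\]
This is a probability distribution in $w$. Apply Lemma~\ref{lem:DV} and then Lemma~\ref{lem:borell}, conditionally on $(W,X')$:
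\begin{align*}
-\theta\epsilon_k&=\E\bigl[\theta\ln f_k(W_{d_k}|\hv_k,Y_k,C_k)\bigr]\\
&\le D_k+\E\ln\int f_k(W_{d_k}|\cdot\,,C_k)^\theta\,dQ_{X'}\\
&\le D_k+\theta\,\E\ln q_k(W_{d_k}|V,C_k)\\
&\le D_k-\theta H(W_{d_k}|V,C_k).
\end{align*}
Summing over $k$ and using~\eqref{eq:budget} gives~\eqref{eq:private}.

\emph{Step 3: the observation carries little information.} Write $V_l=(\hv^+,Y^+)$. The component $\hv^+$ is $\CN(0,(1-\alpha)I)$ whatever the input, and $\E\|Y^+\|^2\le T(1-\beta+P)$. Given $\hv^+$ and the input $x$, the vector $Y^+$ is Gaussian with covariance
\[
(1-\beta)I-\frac{\alpha}{1-\alpha}\,x^\T\bar x .
\]
Its determinant is at least $(1-\beta)^T(1-\gamma)$, where
\[
\gamma=\frac{\alpha PT}{(1-\alpha)(1-\beta)}\le\frac{\eta PT}{1+PT}\le\frac12 .
\]
The maximum-entropy bound now gives
\[
I(X'_l;V_l)\le T\ln\Bigl(1+\frac{P}{1-\beta}\Bigr)-\ln(1-\gamma).
\]
The first term is at most $(1+\eta)T\ln(1+P)$. The second is at most $2\gamma\le2\eta T\ln(1+P)$. Finally $I(W;V)\le\sum_lI(X'_l;V_l)$, which proves~\eqref{eq:common}. \hfill$\square$

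\subsection{Proof of Theorem~\ref{th:short}}
The upper bound in part~1 follows from Proposition~\ref{prop:red} with $\eta=1/3$ and~\eqref{eq:wired}.

For the lower bound, one antenna multicasts to all users at the rate $\E\ln(1+P|h|^2/e)$, where $h\sim\CN(0,1)$, by~\eqref{eq:epi}. Lemma~\ref{lem:man} then gives $\Sc\ge ct\min\{P,1\}$.

Alternatively, let every user cache the same fraction of each file, and serve $\lceil\nt/2\rceil$ users at a time. When their channel matrix satisfies the event in Lemma~\ref{lem:rm}.2, invert it so that each receives its own symbol $\pm\sqrt{cP}$. This respects the power constraint. Otherwise send nothing. The sign of the real part of the output is correct with probability at least $\frac12+c\min\{\sqrt P,1\}$. Coding across blocks gives each served user the rate $c\min\{P,1\}$, so $\Sc\ge c\nt\min\{P,1\}$.

Part~2 follows from part~1, using only $K$ antennas if $\nt>K$.

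For part~3, combine Proposition~\ref{prop:red} with~\eqref{eq:wiredu} and~\eqref{eq:tau}:
\[
\Sc_{\rm u}\le(\Lambda+t)\Bigl[(1+3\eta)\ln(1+P)+\frac{O(\nt+\ln K)}{\eta\Lambda}\Bigr].
\]
Take $\Lambda=\sqrt{t(\nt+\ln K)}$, let $K\to\infty$, and then let $\eta\to0$. To attain the bound, send i.i.d.\ QPSK symbols of power $P/\nt$ from each antenna. As $\nt\to\infty$, the noiseless output given the channel converges in law to $\CN(0,P)$. Mutual information is lower semicontinuous, so the multicast rate is at least $\ln(1+P)-o(1)$. Lemma~\ref{lem:man} completes the proof. \hfill$\square$

\section{Degrees of freedom in fast fading}\label{sec:dof}
The upper bound in Theorem~\ref{th:short} is loose at high power. For $T=1$ we can treat that regime exactly.

\begin{theorem}\label{th:dof}
Let $T=1$ and $\nt\le K$. If $\nt\ge5$, then
\[
\lim_{P\to\infty}\frac{\Rc_{\rm u}}{\ln P}=\frac{K}{\tau_\nt(t)} .
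\]
For every $\nt$ and arbitrary placement, all limit points of $\Sc/\ln P$ lie between $\max\{\nt,t\}$ and $16\max\{\nt,t+1\}$.
\end{theorem}

The function $(K-t)/(\nt+t)$ is strictly convex, and for $\nt\ge2$ it lies strictly below the points defining $\tau_\nt$ at $0<i<K$. So~\eqref{eq:tau} is strict for $\Lambda=\nt\ge2$ and $0<t<K$. In the exact case of the theorem, no delivery scheme therefore reaches $\nt+t$ DoF. The channel information that the schemes of~\cite{SMK,SCK,NMA,LBE} give to the receivers cannot be dispensed with.

The converse needs a sharper reduction, in which the common and private links compete for a single DoF. It is proved in Appendix~\ref{app:dof}.

\begin{proposition}\label{prop:dof}
Let $T=1$, $P\ge16$ and $\Lambda=\max\{\nt,5\}$. For every scheme and every $d$, there is a random variable $V$ such that
\begin{multline*}
I(W;V)+\frac1\Lambda\sum_kH(W_{d_k}|V,C_k)\\\le n\ln P+O(n\ln\ln P)+\sum_k\epsilon_k .
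\end{multline*}
The implied constant depends only on $K$ and $\nt$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:dof}]
The upper bounds follow from Proposition~\ref{prop:dof} together with~\eqref{eq:wiredu} and~\eqref{eq:wired}, respectively.

For achievability, multicasting has rate $(1-o(1))\ln P$ as $P\to\infty$. Zero forcing gives this rate to $\nt$ users at once, as follows. Use symbols uniform on the disc of squared radius $P/(\nt\ln P)$. Invert the channel matrix if its inverse has squared operator norm at most $\ln P$, and otherwise send nothing. Inversion occurs with probability tending to one, and not knowing whether it occurred costs a receiver at most $\ln2$ per symbol.

At $t=i$, the better of the two schemes needs
\[
n=(1+o(1))\frac{F}{\ln P}\cdot\frac{K-i}{\max\{\nt,i+1\}}
\]
channel uses. Memory sharing gives the convex envelope. The bound $\max\{\nt,t\}$ follows from the same two schemes and Lemma~\ref{lem:man}.
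\end{proof}

\section{Multiplicative gains over long blocks}\label{sec:long}
When blocks are long, the base station can afford to describe the channels to all users. This changes the order of the capacity. Put
\[
\Ka:=\min\{K,\nt(t+1)\}.
\]

\begin{theorem}\label{th:long}
Let $\nt\le K$. For all sufficiently large $T$, depending on the other parameters,
\[
c\Ka\ln\Bigl(1+\frac{P(\nt+t)}{\Ka}\Bigr)\le\Sc\le C\Ka\ln\Bigl(1+\frac{PK}{\Ka}\Bigr).
\]
If all users know $\Hm$, these bounds hold for every $T$. In either case, $\Sc$ is within an absolute constant factor of $\Ka\ln(1+P)$ whenever $P\ge(K/(\nt+t))^2$, and in particular whenever $P\ge m^{-2}$.
\end{theorem}

Take a small fixed $m$, with $\nt=\lceil1/m\rceil$ and $P=m^{-2}$, and let $K$ grow. For every fixed $T$, Theorem~\ref{th:short} limits the rate per user to $Cm\ln(1+P)+o(1)$. For long blocks it is at least $c\ln(1+P)$. The limits $K\to\infty$ and $T\to\infty$ thus fail to commute, by a factor of order $\nt$.

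\subsection{Aligning multicast groups}
Fix $G\le\min\{\nt,K/\sigma\}$ disjoint groups of $\sigma=\lfloor t\rfloor+1$ users. Let $A$ be their $G\sigma\times\nt$ channel matrix in one block, and let $e_g$ be the $g$th coordinate vector. We use two maps $\varphi$ that preserve the law and the norm of $A$. Each comes with an $\nt\times G$ matrix $Q(A)$ with orthonormal columns such that, for every user $k$ in group $g$,
\begin{equation}\label{eq:align}
\text{row $k$ of }\ \tfrac12\bigl(A+\varphi(A)\bigr)Q(A)\ \text{ equals }\ a_k(A)\,e_g^\T .
\end{equation}

\emph{First map.} In row $k$, negate every entry except the one in column $g$. Let $Q$ select the first $G$ antennas. Then $a_k\sim\CN(0,1)$.

\emph{Second map.} Write each row as the mean row of its group plus a deviation. The deviations are jointly symmetric and independent of the $G\times\nt$ matrix of means. Factor that matrix as $\sigma^{-1/2}BQ^{\mathsf H}$, as in Lemma~\ref{lem:rm}.3. Let $\varphi$ negate all deviations and all off-diagonal entries of $B$. Then~\eqref{eq:align} holds with $\sigma|a_k|^2=B_{gg}^2\sim{\rm Gamma}(\nt-g+1,1)$.

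\begin{proposition}\label{prop:pair}
For either map,
\[
\liminf_{T\to\infty}\Sc_{\rm u}\ge\frac{\sigma G}{2}\min_k\E\ln\Bigl(1+\frac{2P|a_k|^2}{eG}\Bigr).
\]
If all users know $\Hm$, the bound holds for every $T$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. Partition a ball that contains $A$ with probability at least $1-\delta$ into finitely many cells of diameter at most $\delta$. Label each of the first $L/2$ blocks by the cell of $\varphi(A)$, and each remaining block by the cell of $A$. Blocks outside the ball are marked as unused. For each cell, pair its $i$th occurrence in the first half with its $i$th occurrence in the second. Since $\varphi$ preserves the law of $A$, all but $o(L)$ labeled blocks are paired, with probability tending to one.

The labels, and the gains $a_k$ of the first-half blocks rounded to precision $\delta$, take finitely many values. They can therefore be multicast reliably using a number of symbols per block that does not depend on $T$. All users then know the pairing. If they know $\Hm$, this step is unnecessary.

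In each remaining symbol position of a pair, send the same vector $Q(A)S$ in both blocks, where $A$ is the channel of the first block. The entries $S_g$ come from independent random codebooks, uniform on the disc $|s|^2\le P/G$. The power constraint holds because $Q$ has orthonormal columns. User $k$ adds its two outputs. By~\eqref{eq:align}, it obtains $2a_kS_g$, plus Gaussian noise of variance $2$, plus a term of modulus at most $\delta\sqrt P$.

Given the transmitted labels and gains, distinct pairs are independent. Random coding therefore achieves, per symbol position of a pair, the mutual information between $S_g$ and this sum together with the rounded gain. As $\delta\to0$, lower semicontinuity and~\eqref{eq:epi} bound its limit inferior from below by $\E\ln(1+2P|a_k|^2/(eG))$. Repetition costs a factor of two. Time sharing over all ordered choices of $G$ disjoint groups serves all $\sigma$-sets equally, and Lemma~\ref{lem:man} applies.
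\end{proof}

\subsection{Proof of Theorem~\ref{th:long}}
Take $G=\min\{\lceil\nt/2\rceil,\lfloor K/\sigma\rfloor\}$, so that $\Ka/4\le\sigma G\le\Ka$. The mean of $P|a_k|^2/G$ is at least $Pt/\Ka$ for the first map and at least $P\nt/(2\Ka)$ for the second. A Gamma variable of shape at least one exceeds half its mean with probability at least $1/8$, by the Paley--Zygmund inequality. Using the better map in Proposition~\ref{prop:pair} gives the lower bound.

For the upper bound, apply Lemma~\ref{lem:cache}.1 with $V=(\Hm,(Y_k)_{k\in\mathcal K})$, and put $r=\min\{s,\nt\}$. Consider a symbol whose $K\times\nt$ channel matrix is $A$, and whose input has second-moment matrix $M$ given $\Hm$. It contributes at most
\[
\E\ln\det(I+A_{\mathcal K}MA_{\mathcal K}^{\mathsf H})\le\E\,r\ln\Bigl(1+\frac{{\rm tr}(A_{\mathcal K}MA_{\mathcal K}^{\mathsf H})}{r}\Bigr)
\]
to $I(W;V)$. The matrix $M$ does not depend on $\mathcal K$. Averaging the trace over $\mathcal K$ therefore gives at most $\frac sK\|A\|_{\rm op}^2\,{\rm tr}M$. Jensen's inequality, the power constraint and Lemma~\ref{lem:rm}.1 yield
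\[
\E\,I(W;V)\le nr\ln(1+CPs/r).
\]
Hence $\Sc\le2x\ln(1+CPK/x)$ with $x=Kr/s\le8\Ka$. This expression increases with $x$, and the upper bound follows.

Finally, let $\kappa=K/(\nt+t)$ and suppose $P\ge\kappa^2$. Since $\kappa\ge1/2$, we have $P\ge1/4$. Since $(\nt+t)/2\le\Ka\le K$, we have $P(\nt+t)/\Ka\ge\sqrt P$ and $PK/\Ka\le2P^{3/2}$. Both logarithms are then within a constant factor of $\ln(1+P)$. \hfill$\square$

\begin{example}
Take $m=5\%$ and $P=30$~dB, one of the settings simulated in~\cite{NYK}, with $\nt=19$ and $K$ large. For every fixed $T$, Theorem~\ref{th:short}.3 gives
\[
\Sc_{\rm u}/K\le0.05\ln1001+o(1)\approx0.35\ \text{nats}.
\]
For long blocks, the first map with $G=19$ gives
\[
\Sc_{\rm u}/K\ge0.475\,\E\ln(1+38.7|h|^2)\approx1.51\ \text{nats},
\]
more than four times as much. This is a statement about capacity. As usual with ergodic alignment, the pairing requires a very large number of blocks.
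\end{example}

\section{Conclusion}\label{sec:concl}
Does it pay to combine coded caching with spatial multiplexing? Over blocks of fixed length and at fixed power, the combination is scalable only when one of its ingredients already is. In fast fading at high power, with uncoded placement and at least five antennas, memory sharing between the two is optimal. Over long blocks, about $1/m$ antennas give every user a constant fraction of an interference-free link, at a power that does not depend on the number of users.

Several cases remain open. For long blocks, our bounds do not match in general when $P<(K/(\nt+t))^2$. In particular, we do not know whether scalability at fixed power is possible there when $m+\nt/K\to0$. We have also not located the block length at which the gains begin to multiply, or found the exact fast-fading DoF for $2\le\nt\le4$.

\appendix
\subsection{Proofs of the lemmas in Section~\ref{sec:prelim}}\label{app:prelim}
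\subsubsection{Proof of Lemma~\ref{lem:borell}}
The case $\Xi=\theta\Sigma$ is Borell's inequality~\cite{Borell} with exponents $\theta$ and $0$; see also~\cite{LHV}. In general, split $V'$ into independent parts $V_1\sim\CN(0,\theta\Sigma)$ and $V_2\sim\CN(0,\Xi-\theta\Sigma)$. By Jensen's inequality,
\[
\E\ln\E[f(V+V')|V]\ge\E\ln\E[f(V+V')|V+V_2].
\]
Since $V+V_2\sim\CN(0,(1-\theta)\Sigma)$, Borell's inequality applies to the right side.

\subsubsection{Proof of Lemma~\ref{lem:man}}
All users cache a common fraction $\phi$ of each file, where $(1-\phi)(1-\lfloor t\rfloor/K)=1-m$. Apply the scheme of~\cite{MAN} with parameter $\lfloor t\rfloor$ to the rest. It sends equally long messages to all $\sigma$-sets, of total length $(1-\phi)F(K-\lfloor t\rfloor)/\sigma=(1-m)KF/\sigma$.

\subsubsection{Proof of Lemma~\ref{lem:cache}}
Let $s=\min\{\lceil K/2\rceil,\max\{1,\lfloor1/(4m)\rfloor\}\}$. Then $K/s\le\max\{2,8t\}$. Order $\mathcal K$ at random as $k_1,\dots,k_s$. Let $\mathcal G_j$ consist of the caches of the first $j$ users and the files requested by the first $j-1$. By the chain rule,
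\begin{align*}
I(W;V)&\ge\sum_{j\le s}I(W_{d_{k_j}};V|\mathcal G_j)\\
&\ge\sum_{j\le s}\bigl[H(W_{d_{k_j}}|\mathcal G_j)-H(W_{d_{k_j}}|V,C_{k_j})\bigr].
\end{align*}
Given the earlier requests, $d_{k_j}$ is uniform over $N-j+1\ge N/2$ files. Given $\mathcal G_j$, their joint entropy is at least $(N-j+1-jmN)F$. Hence
\[
\E\,H(W_{d_{k_j}}|\mathcal G_j)\ge F\Bigl(1-\frac{jmN}{N-j+1}\Bigr).
\]
If $s=1$, this equals $(1-m)F$. If $s\ge2$, then $sm\le1/4$, and the sum over $j$ is at least $sF(1-(s+1)m)\ge sF/2$. This proves part~1. Multiplying by $2K/s$ gives~\eqref{eq:wired}.

Now let the placement be uncoded, and fix $d$. For $k\notin\mathcal A$, let $W_{k,\mathcal A}$ be the part of file $d_k$ cached exactly by the users in $\mathcal A$, and let $\ell_{k,\mathcal A}$ be its length. Fix an order on the sets $\mathcal A$, and define
\[
g_{k,\mathcal A}=I\bigl(W_{k,\mathcal A};V\mid C_k,(W_{k,\mathcal A'})_{\mathcal A'<\mathcal A}\bigr)\in[0,\ell_{k,\mathcal A}].
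\]
Then $H(W_{d_k}|V,C_k)=\sum_{\mathcal A}(\ell_{k,\mathcal A}-g_{k,\mathcal A})$.

Given an ordering of the users, call $(k,\mathcal A)$ \emph{leading} if $k$ precedes every member of $\mathcal A$. Reveal first all library bits outside the leading subfiles. Then reveal the leading subfiles, in order of $k$ and then of $\mathcal A$. When $W_{k,\mathcal A}$ is revealed, everything in the conditioning of $g_{k,\mathcal A}$ is already known. Conditioning on further independent bits cannot decrease this mutual information. So the leading $g_{k,\mathcal A}$ sum to at most $I(W;V)$.

Under a random ordering, a pair is leading with probability $1/(|\mathcal A|+1)$. Therefore
\begin{align*}
&I(W;V)+\frac1\Lambda\sum_kH(W_{d_k}|V,C_k)\\
&\quad\ge\sum_{k,\mathcal A}\Bigl[\frac{g_{k,\mathcal A}}{|\mathcal A|+1}+\frac{\ell_{k,\mathcal A}-g_{k,\mathcal A}}{\Lambda}\Bigr]
\ge\sum_{k,\mathcal A}\frac{\ell_{k,\mathcal A}}{\max\{\Lambda,|\mathcal A|+1\}} .
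\end{align*}
Let $p_i$ be the fraction of library bits cached by exactly $i$ users. The average of the last sum over $d$ is $F\sum_ip_i(K-i)/\max\{\Lambda,i+1\}$. Since $\sum_iip_i\le t$ and $\tau_\Lambda$ is convex and nonincreasing, \eqref{eq:wiredu} follows.

\subsection{Proof of Proposition~\ref{prop:dof}}\label{app:dof}
In this proof, $x\lesssim y$ means $x\le y+O(n\ln\ln P)$, and implied constants depend only on $K$ and $\nt$. We split the input into a coarse part and a fine part. Adapting the coarse part to a user's channel will yield at most $5/2$ nats per nat spent, and adapting the fine part at most one.

\emph{Step 1: rounding.} Let $\mathcal X$ be the set of vectors of $\nt$ Gaussian integers with squared norm at most $P$. Round the real and imaginary parts of $X$ toward zero to obtain $\bar X\in\mathcal X^n$. Write $[z]$ for the Gaussian integer nearest to $z$, and put $\bar Y_{k,l}=[\hv_{k,l}^\T\bar X_l]$. The difference $Y_{k,l}-\bar Y_{k,l}$ has bounded second moment and contains the independent noise $Z_{k,l}$. The maximum-entropy bound gives $I(W;Y_k|\bar Y_k,\hv_k,C_k)=O(n)$, so
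\begin{equation}\label{eq:round}
H(W_{d_k}|\bar Y_k,\hv_k,C_k)\lesssim\epsilon_k .
\end{equation}

\emph{Step 2: an optimal box.} Let $j_0=\lceil\log_2(2\sqrt P)\rceil$. For $r\in\mathcal X^n$ and $j\in\{0,\dots,j_0\}^n$, define
\begin{align*}
\mathcal B(r,j)&=\{x:\|x_l-r_l\|\le2^{j_l}\text{ for all }l\},\\
v(j)&=\textstyle\prod_l4^{j_l}.
\end{align*}
Every random level vector $J$ satisfies $H(J)\lesssim0$.

Generate $U=(R,J)$ from $(W,\bar X)$, subject to $\bar X\in\mathcal B(U)$, by a kernel that minimizes $i+2\rho$, where
\[
i:=I(\bar X;U|W),\qquad\rho:=\E\ln v(J).
\]
A minimizer exists because all alphabets are finite. Counting the lattice points in a box gives
\begin{equation}\label{eq:HX}
H(\bar X|W)\lesssim i+\nt\rho .
\end{equation}

Let $\mu$ be the law of $\bar X$ given values $W=w$ and $U=(r,j)$ of positive probability. We claim that every box satisfies
\begin{equation}\label{eq:frost}
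p:=\mu(\mathcal B(r',j'))\le e\,\bigl(v(j')/v(j)\bigr)^2 .
\end{equation}
Indeed, on this conditioning event, replace $U$ by $(r',j')$ whenever $\bar X\in\mathcal B(r',j')$. Per unit probability of the event, $i$ increases by at most the binary entropy of $p$, which is at most $p\ln(e/p)$. Meanwhile $2\rho$ changes by $2p\ln(v(j')/v(j))$. Minimality gives~\eqref{eq:frost}.

\emph{Step 3: the coarse part.} Let $G$ be a function of $(U,W)$ that determines $J$. Define
\[
\Phi(G)=\min\Bigl\{I(R;R'|G)+\E\sum_l\ln(1+\|\Delta_l\|^2)\Bigr\}.
\]
Here $\Delta_l=2^{-J_l}(R_l-R'_l)$, and the minimum is over $\mathcal X^n$-valued $R'$ jointly distributed with $(R,G)$. Let $\hv$ be a channel sequence with the standard Gaussian marginal law and arbitrary dependence on $(U,W)$. Put $A_l=[2^{-J_l}\hv_l^\T R_l]$. We claim that
\begin{equation}\label{eq:proj}
\Phi(G)-2I(\hv;U,W)\lesssim H(A|\hv,G)\lesssim\Phi(G).
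\end{equation}

For the right inequality, take a minimizing $R'$ that is conditionally independent of $\hv$ given $(R,G)$. Put $E_l=A_l-[2^{-J_l}\hv_l^\T R'_l]$. Then
\[
H(A|\hv,G)\le I(R;R'|G)+\sum_lH(E_l),
\]
and $1+|E_l|^2\le C(1+\|\hv_l\|^2)(1+\|\Delta_l\|^2)$. Bound $H(E_l)$ by its cross entropy against the distribution proportional to $(1+|z|^2)^{-1-1/\ln P}$, whose normalizing sum is $O(\ln P)$. This gives
\[
H(E_l)\le\E\ln(1+\|\Delta_l\|^2)+O(\ln\ln P),
\]
as required.

For the left inequality, let $R'$ be a conditionally independent copy of $R$ given $(A,\hv,G)$. The chain rule gives
\begin{align*}
&I(R;R'|G)+I(\hv;R,R',G)\\
&\quad=I(R;R'|\hv,G)+I(\hv;R,G)+I(\hv;R'|G)\\
&\quad\le H(A|\hv,G)+2I(\hv;U,W).
\end{align*}
Both copies produce the same $A$, so $|\hv_l^\T\Delta_l|^2\le2$ for all $l$. For fixed $\Delta$, a standard Gaussian sequence has this property with probability at most $\prod_l3/(1+\|\Delta_l\|^2)$. Therefore
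\[
I(\hv;R,R',G)\ge\E\sum_l\ln(1+\|\Delta_l\|^2)-n\ln3 ,
\]
which proves~\eqref{eq:proj}.

We also need
\begin{equation}\label{eq:phi}
\Phi(J)\lesssim n\ln P-\rho,\qquad i\lesssim2\Phi(J,W).
\end{equation}
The first bound follows by taking $R'=0$, since $4^{J_l}\le16P$. For the second, take the minimizer $R'$ for $\Phi(J,W)$, conditionally independent of $\bar X$ given $(U,W)$. Let $J'_l$ be the least level with $2^{J'_l}\ge2^{J_l}+\|R_l-R'_l\|$, or $j_0$ if there is none. Then $\bar X\in\mathcal B(R',J')$, and
\begin{align*}
I(\bar X;R',J'|W)&\lesssim I(R;R'|J,W),\\
\E\ln v(J')&\lesssim\rho+\E\sum_l\ln(1+\|\Delta_l\|^2).
\end{align*}
Comparing $(R',J')$ with the minimizer $U$ gives the second bound in~\eqref{eq:phi}.

\emph{Step 4: the fine part.} For $\mu$ as in Step~2, let
\[
M(\hv)=\max_y\mu\{x:[\hv_l^\T x_l]=y_l\text{ for all }l\}.
\]
We show that, for standard Gaussian $\hv$,
\begin{equation}\label{eq:sup}
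\bigl(\E M(\hv)^2\bigr)^{1/2}\le(C\ln P)^n/v(j).
\end{equation}
Let $\xi\sim\CN(0,I_n)$ and
\[
\psi(\xi,\hv)=\int\exp\Bigl(2\sqrt{-1}\,{\rm Re}\sum_l\bar\xi_l\,\hv_l^\T x_l\Bigr)d\mu(x).
\]
The indicator in $M$ is at most $e^{n/2}\exp(-\sum_l|\hv_l^\T x_l-y_l|^2)$. Writing this Gaussian function as a characteristic function gives $M(\hv)\le e^{n/2}\,\E_\xi|\psi(\xi,\hv)|$. Moreover,
\[
\E_\hv|\psi|^2=\iint e^{-\sum_l|\xi_l|^2\|x_l-x'_l\|^2}d\mu(x)\,d\mu(x').
\]
For fixed $x$, group the points $x'$ by the least level vector $j'$ with $x'\in\mathcal B(x,j')$. By~\eqref{eq:frost},
\[
\E_\hv|\psi|^2\le\frac{e}{v(j)^2}\prod_l\Bigl(1+\sum_{q=1}^{j_0}16^qe^{-4^{q-1}|\xi_l|^2}\Bigr).
\]
Each factor is at most $C(1+\min\{4^{j_0},|\xi_l|^{-2}\})^2$. Also $\E\min\{4^{j_0},|\xi_l|^{-2}\}\le1+j_0\ln4$. Minkowski's integral inequality now gives~\eqref{eq:sup}.

Put $\iota_k=I(\hv_k;U,W)$ and $\kappa_k=I(\hv_k;\bar X,W)$. Because $U$ is generated from $(W,\bar X)$, we have $I(\hv_k;\bar X|U,W)=\kappa_k-\iota_k$. Compare the law of $\bar Y_k$ given $(\hv_k,U,W)$ with the image of $\mu$ under the same rounded projection. By data processing, their average divergence is at most $\kappa_k-\iota_k$. Hence
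\[
H(\bar Y_k|\hv_k,U,W)\ge-\E\ln M(\hv_k)-(\kappa_k-\iota_k),
\]
where $M$ is taken for the realized $(W,U)$. Lemma~\ref{lem:DV} and~\eqref{eq:sup} give $\E\ln M(\hv_k)^2\lesssim\iota_k-2\rho$. Thus
\begin{equation}\label{eq:fine}
\rho-\kappa_k+\iota_k/2\lesssim H(\bar Y_k|\hv_k,U,W).
\end{equation}

\emph{Step 5: combining the parts.} Let $\hv_0$ be a standard Gaussian sequence independent of everything else. For $k=0,\dots,K$, let $A_k$ be the coarse output of Step~3 formed with $\hv_k$. Set $V=(J,\hv_0,A_0)$.

Since $|\bar Y_{k,l}-2^{J_l}A_{k,l}|\le2^{J_l}(\|\hv_{k,l}\|+2)$, we have $H(\bar Y_k|A_k,J,\hv_k)\lesssim\rho$. With~\eqref{eq:fine}, this yields
\[
I(W_{d_k};\bar Y_k|A_k,J,\hv_k,C_k)\lesssim\kappa_k-\iota_k/2 .
\]
Apply~\eqref{eq:proj} to both $\hv_k$ and $\hv_0$, with $G=(J,C_k)$ and $G=(J,C_k,W_{d_k})$. This gives
\[
I(W_{d_k};A_k|J,\hv_k,C_k)\lesssim I(W_{d_k};V|C_k)+2\iota_k .
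\]
Also $I(W_{d_k};J,\hv_k|C_k)\le H(J)\lesssim0$. Adding these three bounds and using~\eqref{eq:round}, we obtain
\[
H(W_{d_k}|V,C_k)\lesssim\kappa_k+\tfrac32\iota_k+\epsilon_k .
\]
The channels are independent of each other and of $W$, so $\sum_k\kappa_k\le H(\bar X|W)$ and $\sum_k\iota_k\le I(\Hm;U|W)\le i$. By~\eqref{eq:HX},
\[
\sum_kH(W_{d_k}|V,C_k)\lesssim\nt\rho+\tfrac52\,i+\sum_k\epsilon_k .
\]
On the other hand, \eqref{eq:proj} and~\eqref{eq:phi} give
\[
I(W;V)\lesssim\Phi(J)-\Phi(J,W)\lesssim n\ln P-\rho-\tfrac12\,i .
\]
Divide the first of these two bounds by $\Lambda=\max\{\nt,5\}$ and add the second. The total coefficients of $\rho$ and $i$ are nonpositive, which proves the proposition. \hfill$\square$

\end{document}
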